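\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}

\title[Ground states of the NLS-$\delta'_s$ equation]
{Complete classification of the ground states of the NLS-$\delta'_s$ equation on the star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the minimization problem for the action on the Nehari manifold for the focusing nonlinear Schr\"odinger equation with $\delta'_s$ coupling on a star graph, for every number of edges $N\ge2$, power $p>1$, intensity $\beta\neq0$ and frequency $\omega$. A ground state exists exactly when $-\omega$ lies below the linear spectrum. For $\beta<0$ it loses its symmetry at a single frequency. If $N\geq3$, this happens by a jump and strictly before the symmetric branch bifurcates, which disproves a conjecture of Goloshchapova. For $\beta>0$ the ground state is unique up to symmetries and changes sign.

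For $\beta>0$ we also determine its orbital stability in all cases. There is an exponent $p_N\in(4,5)$ such that the ground state is always stable for $p\le p_N$, is unstable exactly on one compact interval of frequencies for $p_N<p<5$, and is always unstable by blow up for $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the metric graph formed by $N\ge2$ half-lines with a common origin. A function on $\Gamma$ is a vector $v=(v_j)_{j=1}^N$ of complex functions on $\R^+$, with no continuity required at the vertex. We are concerned with the equation
\begin{equation}\label{NLS}
i\partial_tu=-\Delta_\beta u-|u|^{p-1}u,\qquad p>1,\quad \beta\in\R\setminus\{0\},
\end{equation}
where $\Delta_\beta v=(v_j'')_{j=1}^N$ is subject to the $\delta'_s$ coupling
\[
\dom(\Delta_\beta)=\Big\{v\in H^2(\Gamma):\ v_1'(0)=\dots=v_N'(0),\ \ \sum_{j}v_j(0)=\beta v_1'(0)\Big\}.
\]
The bottom of the spectrum of $-\Delta_\beta$ is $-\omega_0$, where $\omega_0=N^2/\beta^2$ in the attractive case $\beta<0$ and $\omega_0=0$ in the repulsive case $\beta>0$. Put
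\[
Q_\omega(v)=\|v'\|_2^2+\frac1\beta\Big|\sum_jv_j(0)\Big|^2+\omega\|v\|_2^2,\qquad
S_\omega(v)=\frac12Q_\omega(v)-\frac{\|v\|_{p+1}^{p+1}}{p+1}.
\]
The energy is $E=S_0$, and each critical point $\phi$ of the action $S_\omega$ gives a standing wave $e^{i\omega t}\phi$. A \emph{ground state} is a solution of the problem
\begin{equation}\label{d}
d(\omega)=\inf\big\{S_\omega(v):\ v\in H^1(\Gamma)\setminus\{0\},\ Q_\omega(v)=\|v\|_{p+1}^{p+1}\big\}.
\end{equation}

When $N=2$, changing the sign of one component turns \eqref{NLS} into the NLS equation with a $\delta'$ interaction on the line. In that setting Adami and Noja \cite{AN} solved \eqref{d} for $\beta<0$. They found that the ground state breaks its symmetry through a pitchfork bifurcation at
\[
\omega^*=\frac{p+1}{p-1}\,\frac{N^2}{\beta^2}.
\]
Adami, Boni and Gallone \cite{ABG} solved \eqref{d} on the line for $\beta>0$.

For general $N$, the stability of the symmetric profile $\phi_\beta$ was studied in \cite{AG}, and problem \eqref{d} was treated by Goloshchapova \cite{G}. She proved that a ground state exists if $\beta^*<\beta<-N/\sqrt\omega$, for a certain finite $\beta^*$ \cite[Theorem 3.1]{G}. She also showed that for $\beta<0$ and $\omega>\omega^*$ a ground state, if there is one, is an asymmetric profile $\phi_1$ \cite[Theorem 4.4]{G}. She conjectured that $\phi_\beta$ is the ground state for $\omega_0<\omega\le\omega^*$ \cite[Remark 4.3]{G}. Our results fall into three parts.

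First, ground states exist if and only if $\omega>\omega_0$, whatever the size and the sign of $\beta$ (Theorem \ref{exist}).

Second, we find all of them. For $\beta<0$ there is a frequency $\omega_c$ such that the ground state is $\phi_\beta$ for $\omega<\omega_c$ and $\phi_1$ for $\omega>\omega_c$ (Theorem \ref{attr}). For every $N\ge3$ and $p>1$ we have $\omega_c<\omega^*$, so the conjecture is false, and two ground states of different masses coexist at $\omega_c$. In fact $\omega_c/\omega_0\to1$ as $N\to\infty$. For $\beta>0$ the ground state $\psi_\omega$ consists of one bump and $N-1$ tails of the opposite sign (Theorem \ref{rep}). It is not among the profiles considered in \cite{G}, whose components share one phase. The reduction of the stationary equation to an algebraic system comes from \cite{AN,G}. Our main tool for analysing that system is a comparison of two scalar differential equations (Lemma \ref{XY}).

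Third, for $\beta>0$ we decide the orbital stability of $e^{i\omega t}\psi_\omega$ for all $N$, $p$ and $\omega$, degenerate frequencies included (Theorem \ref{stab}). For $p$ between a sharp exponent $p_N\in(4,5)$ and $5$, stability is lost once and regained once as $\omega$ grows. Transitions of this kind were discovered by Agostinho, Correia and Tavares \cite{ACT} on the $\mathcal T$ and tadpole graphs, for powers near the critical one. The exponent $p_N$ is also the exact threshold for uniqueness of the energy minimizers at fixed mass (Corollary \ref{mass}); see \cite{D} for non-uniqueness on graphs with Kirchhoff conditions. As far as we know, this part is new even for $N=2$, where it corrects a statement of \cite{ABG} (Remark \ref{rem}). We do not discuss stability for $\beta<0$.

Section 2 recalls what we need about the Cauchy problem. Sections 3, 4 and 5 contain the three parts just described.

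\medskip
\textbf{Notation.} The spaces $L^q(\Gamma)$, $H^1=H^1(\Gamma)$ and $H^2(\Gamma)$ are direct sums over the edges, and $(\cdot,\cdot)_2$ is the real inner product of $L^2(\Gamma)$. The \emph{symmetries} are multiplication by a constant $e^{i\theta}$ and permutation of the edges. We write
\[
\mu=\frac{p-1}2,\quad k=\mu+1,\quad n=N-1,\quad \kappa=\frac{p-1}{2(p+1)},\quad b=|\beta|\sqrt\omega .
\]
For $\omega>0$ the soliton on the line is $\Phi(x)=(k\omega)^{1/(2\mu)}\operatorname{sech}^{1/\mu}(\mu\sqrt\omega\,x)$. For $|\tau|<1$ and $x>0$ let $\Phi_\tau(x)=\Phi\big(x+\tanh^{-1}(\tau)/(\mu\sqrt\omega)\big)$. Then
\begin{equation}\label{trace}
\begin{gathered}
\Phi_\tau(0)=\Phi(0)(1-\tau^2)^{\frac1{2\mu}},\\
\Phi_\tau'(0)=-\sqrt\omega\,\tau\,\Phi_\tau(0),\qquad
\Phi_\tau''(0)=\omega(k\tau^2-\mu)\Phi_\tau(0),
\end{gathered}
\end{equation}
and
\begin{equation}\label{norms}
\begin{aligned}
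\kappa\int_0^\infty\Phi_\tau^{p+1}dx&=\tfrac12k^{\frac1\mu}\omega^{\frac1\mu+\frac12}J(\tau),&
J(\tau)&:=\int_\tau^1(1-z^2)^{\frac1\mu}dz,\\
\int_0^\infty\Phi_\tau^{2}\,dx&=k^{\frac1\mu}\omega^{\frac1\mu-\frac12}K(\tau),&
K(\tau)&:=\frac1\mu\int_\tau^1(1-z^2)^{\frac1\mu-1}dz.
\end{aligned}
\end{equation}

\section{Well-posedness}

We use the following facts from \cite[Proposition 2.1 and Lemma 2.5]{G}. For $u_0\in H^1$, equation \eqref{NLS} has a unique maximal solution $u\in C([0,T),H^1)\cap C^1([0,T),(H^1)')$ with $u(0)=u_0$. The time $T$ is bounded below in terms of $\|u_0\|_{H^1}$, and $\|u(t)\|_{H^1}\to\infty$ as $t\to T$ if $T<\infty$. The energy and the mass $\|u\|_2^2$ are conserved. If $xu_0\in L^2(\Gamma)$, then
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\|xu\|_2^2=8P(u),\qquad
P(v)=\|v'\|_2^2+\frac1{2\beta}\Big|\sum_jv_j(0)\Big|^2-\frac{\mu\|v\|_{p+1}^{p+1}}{p+1}.
\end{equation}
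Here $P(v)=\partial_\lambda E(v^\lambda)|_{\lambda=1}$ with $v^\lambda(x)=\lambda^{1/2}v(\lambda x)$. (The sign of the vertex term of $P$ is misprinted in the arXiv version of \cite{G}.)

\section{Existence of the ground state}

For $\omega>\omega_0$, $Q_\omega^{1/2}$ is an equivalent norm on $H^1$. This is clear for $\beta>0$, and for $\beta<0$ it follows from $|\sum_jv_j(0)|^2\le2N\|v\|_2\|v'\|_2$. Hence
\[
\Lambda(\omega):=\inf_{v\ne0}\frac{Q_\omega(v)}{\|v\|_{p+1}^2}>0,\qquad d(\omega)=\kappa\Lambda(\omega)^{\frac{p+1}{p-1}}.
\]
The ground states are the minimizers of this quotient normalized by $\|v\|_{p+1}^{p-1}=\Lambda$. They are critical points of $S_\omega$, so they satisfy
\begin{equation}\label{stat}
\phi\in\dom(\Delta_\beta),\qquad-\phi''+\omega\phi-|\phi|^{p-1}\phi=0.
\end{equation}

\begin{theorem}\label{exist}
Let $N\ge2$, $p>1$ and $\beta\ne0$. Problem \eqref{d} has a solution if and only if $\omega>\omega_0$. In that case every sequence with $\|v_\nu\|_{p+1}=1$ and $Q_\omega(v_\nu)\to\Lambda(\omega)$ is relatively compact in $H^1$.
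\end{theorem}

\begin{proof}
\textit{Step 1.} Let $\omega>\omega_0$. Let $\Lambda_\R$ be the infimum of $(\|f'\|_2^2+\omega\|f\|_2^2)/\|f\|_{p+1}^2$ over $H^1(\R)\setminus\{0\}$. It is classical that it is attained at $\Phi$. We claim that
\begin{equation}\label{strict}
\Lambda<\Lambda_\R.
\end{equation}
Take $\tau\in(0,1)$ and $v=(\Phi_{-\tau},-\Phi_\tau,0,\dots,0)$. The functions $\Phi_{\pm\tau}$ are the two pieces of a soliton cut at one point, and $\sum_jv_j(0)=0$. So $v$ lies on the Nehari manifold and its quotient equals $\Lambda_\R$. Since $\beta v_1'(0)\neq0$, it does not satisfy \eqref{stat}. Thus it is not a minimizer, and \eqref{strict} follows.

\textit{Step 2.} Let $v_\nu$ be as in the statement. Along a subsequence, $v_\nu\to v$ weakly in $H^1$ and pointwise, and $w_\nu=v_\nu-v$ satisfies $w_{\nu,j}(0)\to0$. The functions $w_{\nu,j}-w_{\nu,j}(0)e^{-x}$, extended by zero, belong to $H^1(\R)$. Therefore
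\[
Q_\omega(w_\nu)\ge\Lambda_\R\sum_j\|w_{\nu,j}\|_{p+1}^2+o(1)\ge\Lambda_\R\|w_\nu\|_{p+1}^2+o(1).
\]
Let $a=\|v\|_{p+1}^{p+1}\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|w_\nu\|_{p+1}^{p+1}\to1-a$, whence
\[
\Lambda=Q_\omega(v)+\lim Q_\omega(w_\nu)\ge\Lambda a^{\frac2{p+1}}+\Lambda_\R(1-a)^{\frac2{p+1}}\ge\Lambda a+\Lambda_\R(1-a).
\]
By \eqref{strict}, $a=1$. So $v$ is a minimizer and $Q_\omega(w_\nu)\to0$.

\textit{Step 3.} Let $\omega\le\omega_0$. On the Nehari manifold $S_\omega(v)=\kappa\|v\|_{p+1}^{p+1}>0$, so it suffices to show that $d(\omega)=0$. For this we need $v_\nu$ with $0<Q_\omega(v_\nu)/\|v_\nu\|_{p+1}^2\to0$. If $\beta>0$ and $\omega=0$, take $v_\nu(x)=v(x/\nu)$ with $v\ne0$ vanishing at the vertex. In all other cases $Q_\omega$ is nonpositive at some nonzero function: a dilation as above if $\beta>0$, and $(e^{-Nx/|\beta|})_{j=1}^N$ if $\beta<0$. As $H^1\setminus\{0\}$ is connected, the nonempty open set $\{Q_\omega>0\}$ has a boundary point $v\neq0$. Any sequence in this set that tends to $v$ will do.
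\end{proof}

\section{Identification of the ground states}

The function $h(\tau)=\tau(1-\tau^2)^{1/(2\mu)}$ vanishes at $0$ and $1$, increases on $[0,\tau_*]$ and decreases on $[\tau_*,1]$, where $\tau_*=\sqrt{\mu/k}$. For $\rho<\rho_*:=\ln h(\tau_*)$ define $s=s(\rho)$ and $\ell=\ell(\rho)$ by
\[
h(s)=h(\ell)=e^\rho,\qquad 0<s<\tau_*<\ell<1.
\]
As $\rho$ runs from $-\infty$ to $\rho_*$, $s$ increases from $0$ to $\tau_*$ and $\ell$ decreases from $1$ to $\tau_*$. A dot will denote $d/d\rho$. Put
\[
g(\rho)=\frac1s+\frac n\ell,\qquad D(\rho)=J(s)+nJ(\ell)-NJ\Big(\frac N{g(\rho)}\Big).
\]
For $\beta<0$ and $\omega>\omega_0$ let
\[
\phi_\beta=(\Phi_{N/b},\dots,\Phi_{N/b}),\qquad \phi_1=(\Phi_s,\Phi_\ell,\dots,\Phi_\ell),
\]
where $\phi_1$ is taken at the smallest root of $g(\rho)=b$, when there is a root. The frequencies $\omega_0$ and $\omega^*$ correspond to $b=N$ and $b=N/\tau_*$.

\begin{theorem}\label{attr}
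Let $p>1$ and $\beta<0$. There is $\omega_c\in(\omega_0,\omega^*]$ such that, up to symmetries, the only ground state is $\phi_\beta$ for $\omega_0<\omega<\omega_c$ and $\phi_1$ for $\omega>\omega_c$. Moreover:

$(i)$ If $N=2$, then $\omega_c=\omega^*$ and the only ground state at $\omega_c$ is $\phi_\beta$.

$(ii)$ If $N\ge3$, then $D$ has exactly one zero $\rho_c<\rho_*$, and $\omega_c=g(\rho_c)^2/\beta^2<\omega^*$. The ground states at $\omega_c$ are $\phi_\beta$ and $\phi_1$, and there $\|\phi_1\|_2<\|\phi_\beta\|_2$.

$(iii)$ For fixed $p$, $\omega_c/\omega_0\to1$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{rep}
Let $N\geq 2$, $p>1$, $\beta>0$ and $\omega>0$. The equation $1/s-n/\ell=b$ has exactly one root $\rho$. Up to symmetries, the only ground state is
\[
\psi_\omega=(\Phi_{-s},-\Phi_\ell,\dots,-\Phi_\ell).
\]
\end{theorem}

For $N=2$ these are the results of \cite{AN} and \cite{ABG}, respectively. We begin with the form of a ground state.

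\begin{proposition}\label{form}
Up to a constant phase, every ground state is $\phi=(\sign(\tau_j)\Phi_{\tau_j})_{j=1}^N$, where $0<|\tau_j|<1$ and
\begin{equation}\label{system}
h(|\tau_1|)=\dots=h(|\tau_N|),\qquad\sum_j\frac1{\tau_j}=-\beta\sqrt\omega .
\end{equation}
We have $\phi_j(0)=c/\tau_j$ with a constant $c>0$, and
\begin{equation}\label{second}
\langle S_\omega''(\phi)w,w\rangle\ge0\quad\text{if }\ w\in H^1,\ \ (|\phi|^{p-1}\phi,w)_2=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{stat}, each $\phi_j$ is zero or has the form $e^{i\theta_j}\Phi_{\tau_j}$. Suppose that the common value of $\phi_j'(0)$ is zero. Then the nonzero components are half-solitons, and there are at least two of them because $\sum_j\phi_j(0)=0$. Hence $\|\phi\|_{p+1}\ge\|\Phi\|_{L^{p+1}(\R)}$, contrary to \eqref{strict}.

So after a rotation $\phi_j'(0)=-c\sqrt\omega$ with $c>0$. Now \eqref{trace} gives $e^{i\theta_j}=\sign\tau_j$, $\phi_j(0)=c/\tau_j$ and $\Phi(0)h(|\tau_j|)=c$. The condition $\sum_j\phi_j(0)=\beta\phi_1'(0)$ gives the last equation in \eqref{system}. Finally, the nonnegative function $\varepsilon\mapsto Q_\omega(\phi+\varepsilon w)-\Lambda\|\phi+\varepsilon w\|_{p+1}^2$ vanishes at $0$. For $w$ as in \eqref{second}, its second derivative there is $2\langle S_\omega''(\phi)w,w\rangle$.
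\end{proof}

Rotating the components separately changes only the vertex term of $Q_\omega$. Thus, among such rotations, a ground state minimizes $|\sum_j\phi_j(0)|$ if $\beta>0$ and maximizes it if $\beta<0$.

\begin{proof}[Proof of Theorem \ref{rep}]
The function $1/s-n/\ell$ decreases strictly from $+\infty$ to $(1-n)/\tau_*\le0$, so the root exists and is unique. By Theorem \ref{exist} there is a ground state $\phi$. Write it as in Proposition \ref{form}. Then $\sum_j\phi_j(0)=-cb<0$, so some $\tau_j$ is negative, say $\tau_1$.

Suppose that another one, say $\tau_2$, is negative. By rotating $\phi_1$ and $\phi_2$ we can replace $\phi_1(0)+\phi_2(0)$ by $\phi_1(0)+\phi_2(0)+\varepsilon$ for any small $\varepsilon>0$. This decreases $|\sum_j\phi_j(0)|$, which is impossible. Hence $\tau_j>0$ for $j\ge2$, and $1/|\tau_1|=b+\sum_{j\ge2}1/\tau_j$ shows that $|\tau_1|<\tau_j$. By \eqref{system}, $\tau_1=-s$ and $\tau_2=\dots=\tau_N=\ell$, with $1/s-n/\ell=b$. That is, $\phi=-\psi_\omega$.
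\end{proof}

The remaining arguments use the positive quantities
\[
X=\frac{s^2}{\mu-ks^2},\qquad Y=\frac{\mu(1-\ell^2)}{k\ell^2-\mu}.
\]
Both tend to $0$ as $\rho\to-\infty$ and to $+\infty$ as $\rho\to\rho_*$. Since $h'(\tau)/h(\tau)=(\mu-k\tau^2)/(\mu\tau(1-\tau^2))$, we have
\begin{equation}\label{ode}
\begin{aligned}
s^2&=\frac{\mu X}{1+kX},&\dot s&=(1+X)s,&\dot X&=2X(1+X)(1+kX),\\
\ell^2&=\frac{\mu(1+Y)}{\mu+kY},&\dot\ell&=-Y\ell,&\dot Y&=2Y(1+Y)(\mu+kY).
\end{aligned}
\end{equation}

\begin{lemma}\label{XY}
The difference $X-Y$ lies in the closed interval with endpoints $0$ and $(\mu-1)/k$.
\end{lemma}

\begin{proof}
Write $\dot X=f_1(X)$, $\dot Y=f_2(Y)$ and $\varepsilon=|\mu-1|/k$. Both solutions blow up at $\rho_*$, so
\[
\int_X^\infty\frac{dz}{f_1(z)}=\rho_*-\rho=\int_Y^\infty\frac{dz}{f_2(z)}.
\]
If $\mu\ge1$, then $f_1(z)\le f_2(z)\le f_1(z+\varepsilon)$ for $z>0$, which gives $Y\le X\le Y+\varepsilon$. If $\mu\le1$, then $f_2(z)\le f_1(z)\le f_2(z+\varepsilon)$, which gives $X\le Y\le X+\varepsilon$.
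\end{proof}

\begin{proof}[Proof of Theorem \ref{attr}]
\textit{Step 1. The candidates.} Write a ground state $\phi$ as in Proposition \ref{form}. Since it maximizes $|\sum_j\phi_j(0)|$, all $\tau_j$ have the same sign, and by \eqref{system} they are positive. If they are all equal, then $\phi=\phi_\beta$. Otherwise they take two values $s(\rho)$ and $\ell(\rho)$.

Suppose that $s$ occurs twice, say $\tau_1=\tau_2=s$. Then $w=(\Phi_s',-\Phi_s',0,\dots,0)$ is admissible in \eqref{second}. It solves the linearized equation on each edge, and $\sum_jw_j(0)=0$. Integration by parts and \eqref{trace} give
\[
\langle S_\omega''(\phi)w,w\rangle=-2\Phi_s'(0)\Phi_s''(0)=2\omega^{3/2}s(ks^2-\mu)\Phi_s(0)^2<0,
\]
a contradiction. So the candidates are $\phi_\beta$ and the profiles $(\Phi_s,\Phi_\ell,\dots,\Phi_\ell)$ with $g(\rho)=b$. They all solve \eqref{stat}, and by Theorem \ref{exist} the ground states are the candidates of least action. By \eqref{norms}, the action of an asymmetric candidate minus that of $\phi_\beta$ is a positive multiple of $D(\rho)$.

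\textit{Step 2. The shape of $g$.} We have $g>N$, $g(-\infty)=+\infty$ and $g(\rho_*-)=N/\tau_*$. By \eqref{ode},
\[
\dot g=\frac{1+X}s\,(nZ-1),\qquad Z:=\frac{sY}{\ell(1+X)},
\]
and
\[
\dot Z/Z=(1+Y)(1+2\mu+2kY)-X(1+2kX).
\]
Lemma \ref{XY} gives $X<Y+\mu/k$, hence $\dot Z>0$. It also shows that $Z\to1$ as $\rho\to\rho_*$, while $Z\to0$ as $\rho\to-\infty$. Thus $\dot g<0$ everywhere if $N=2$. If $N\ge3$, there is $\rho_f$ such that $\dot g<0$ on $(-\infty,\rho_f)$ and $\dot g>0$ on $(\rho_f,\rho_*)$.

\textit{Step 3. The sign of $D$.} The derivative of $J(\tau)$ with respect to $1/\tau$ is $h(\tau)^2$. Setting $A=J(s)+nJ(\ell)$, we get
\begin{equation}\label{dA}
\dot A=e^{2\rho}\dot g,\qquad\frac d{db}NJ(N/b)=h(N/b)^2,\qquad \dot D=\big(e^{2\rho}-h(N/g)^2\big)\dot g .
\end{equation}
The number $N/g$ is a weighted harmonic mean of $s$ and $\ell$, so $h(N/g)>e^\rho$. Therefore $\dot D$ and $\dot g$ have opposite signs. Also $D(-\infty)=-nJ(0)<0$ and $D(\rho_*-)=0$.

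Let $N=2$. Then $D<0$ everywhere. The equation $g=b$ has one root for $b>N/\tau_*$ and none otherwise. This proves the theorem for $N=2$.

Let $N\ge3$. Then $D$ increases up to $\rho_f$ and afterwards decreases to $0$. So it has exactly one zero $\rho_c$. We have $\rho_c<\rho_f$, with $D<0$ to the left of $\rho_c$ and $D>0$ to the right. Put $b_c=g(\rho_c)>N$ and $\omega_c=b_c^2/\beta^2$. If $b<b_c$, all roots of $g=b$ exceed $\rho_c$, so $\phi_\beta$ is the only ground state. If $b\ge b_c$, exactly one root lies in $(-\infty,\rho_c]$. At that root $D<0$ when $b>b_c$, and $D=0$ when $b=b_c$. This identifies the ground states for all $\omega>\omega_0$.

\textit{Step 4. The transition for $N\geq3$.} There is $\rho_1<\rho_f$ with $g(\rho_1)=N/\tau_*=g(\rho_*-)$. By \eqref{dA},
\[
D(\rho_1)=-\int_{\rho_1}^{\rho_*}e^{2\rho}\dot g\,d\rho=-\int_{\rho_1}^{\rho_*}(e^{2\rho}-e^{2\rho_f})\dot g\,d\rho<0.
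\]
Hence $\rho_1<\rho_c<\rho_f$ and $b_c<g(\rho_1)$, that is, $\omega_c<\omega^*$.

Both $\phi_\beta$ and $\phi_1$ depend smoothly on $\omega$ near $\omega_c$, and along each branch $\frac d{d\omega}S_\omega(\phi)=\frac12\|\phi\|_2^2$. At $\omega_c$ the two actions agree and $e^{\rho_c}<h(N/b_c)$. So \eqref{norms} and \eqref{dA} give $\|\phi_1\|_2<\|\phi_\beta\|_2$.

Finally, $A$ decreases on $(-\infty,\rho_c]$, so $NJ(N/b_c)=A(\rho_c)<A(-\infty)=J(0)$. Therefore $N/b_c\to1$ as $N\to\infty$, which is $(iii)$.
\end{proof}

\section{Orbital stability and instability for the repulsive coupling}

Throughout this section $\beta>0$.

\begin{definition}
The standing wave $e^{i\omega t}\psi_\omega$ is orbitally stable if for each $\varepsilon>0$ all solutions starting close enough to $\psi_\omega$ in $H^1$ exist for $t\geq0$ and stay within distance $\varepsilon$ of $\{e^{i\theta}\psi_\omega:\theta\in\R\}$. If not, it is orbitally unstable. It is strongly unstable if every neighborhood of $\psi_\omega$ contains initial data that blow up in finite time.
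\end{definition}

\begin{theorem}\label{stab}
For each $N\ge2$ there is an exponent $p_N$, independent of $\beta>0$, such that
\[
\max\Big\{4,\,5-\frac2{N-1}\Big\}<p_N<5
\]
and the following holds for $e^{i\omega t}\psi_\omega$.

$(i)$ If $1<p\le p_N$, it is orbitally stable for all $\omega>0$.

$(ii)$ If $p_N<p<5$, there are $0<\omega_-<\omega_+<\infty$ such that it is orbitally unstable for $\omega\in[\omega_-,\omega_+]$ and orbitally stable for all other $\omega>0$.

$(iii)$ If $p\ge5$, it is strongly unstable for all $\omega>0$.
\end{theorem}

\subsection{The slope of the mass}

The main work is to find the sign of the derivative of $M(\omega)=\|\psi_\omega\|_2^2$.

\begin{proposition}\label{slope}
There is $p_N$, satisfying the bounds in Theorem \ref{stab}, with these properties. If $p\le p_N$, then $M'>0$ except at one point at most. If $p_N<p<5$, then $M'$ has exactly two zeros $\omega_-<\omega_+$. Both are simple, and $M'<0$ exactly on $(\omega_-,\omega_+)$.
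\end{proposition}

We parametrize the branch by $\rho$, on the interval where $b=1/s-n/\ell>0$. Put
\[
q=\frac{ns}\ell\in(0,1),\quad\gamma=(1-s^2)^{\frac1\mu},\quad U_1=\frac Xs,\quad U_2=\frac{n(1+Y)}\ell,\quad U=U_1+U_2.
\]
Then $b=(1-q)/s$, and $\dot b=-(b+U)<0$ by \eqref{ode}. In particular $\omega\mapsto\psi_\omega$ is a smooth curve in $H^1$. The number $\vt=U/(b+U)$ satisfies
\begin{equation}\label{theta}
1-\vt=\frac{1-q}{1+X+qY},\qquad q<\vt<1.
\end{equation}
We shall use the derivation $\partial=-b\,\frac d{db}=(1-\vt)\frac d{d\rho}$.

By \eqref{norms}, $M$ is a positive constant times $b^{(2-\mu)/\mu}m$, where $m=K(-s)+nK(\ell)$. From \eqref{ode},
\[
\mu\dot m=e^{2\rho}\Big(\frac{1+kX}s+\frac{n(\mu+kY)}\ell\Big)=e^{2\rho}(b+kU).
\]
Therefore
\[
\mu\,\partial m=G,\qquad G:=be^{2\rho}(1+\mu\vt)=(1-q)s\gamma(1+\mu\vt).
\]
It follows that $M'(\omega)$ is a smooth positive function times
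\[
W:=(2-\mu)m-G.
\]

\begin{lemma}\label{unimodal}
Let $1\le\mu<2$. Then $\dot W$ is a positive function times a strictly increasing function of $\rho$.
\end{lemma}

\begin{proof}
\textit{Step 1.} By \eqref{ode}, $\dot U_i=\lambda_iU_i$, where
\[
\lambda_1=(1+X)(1+2kX),\qquad\lambda_2=Y(1+2\mu+2kY).
\]
Put $\Pi=(1-\vt)\dot U/U>0$ and $\Xi=(1-\vt)^2\ddot U/U$. Since $\vt/(1-\vt)=U/b$, we have
\[
\partial\vt=\vt(1-\vt)(1+\Pi)>0,\qquad\partial\Pi=\Xi-\Pi^2-\vt\Pi(1+\Pi).
\]
Define
\[
r=\frac{1-\vt}{1+\mu\vt},\qquad B=-\partial r=\frac{k\vt(1-\vt)(1+\Pi)}{(1+\mu\vt)^2},\qquad R=r+\frac B2 .
\]
Using $\partial G/G=1-2\vt+\mu\,\partial\vt/(1+\mu\vt)$, we obtain
\[
\partial W=G\Big(\frac2\mu-2+2\vt-\frac{\mu\,\partial\vt}{1+\mu\vt}\Big)=\frac{2\mu}k(1+\mu\vt)\,G\,\Big(\frac1{\mu^2}-R\Big).
\]
So it suffices to prove that $\partial R=\frac B2(\partial\ln B-2)$ is negative. The denominator of $B$ increases with $\rho$, hence
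\begin{align*}
(1+\Pi)(\partial\ln B-2)&\le(1-2\vt)(1+\Pi)^2+\partial\Pi-2(1+\Pi)\\
&=\Xi-5\vt\Pi-1-2\vt-3\vt\Pi^2.
\end{align*}
Now $\Pi$ and $\Xi$ are the averages, with weights $U_i/U$, of
\[
\Pi_i=(1-\vt)\lambda_i,\qquad\Xi_i=(1-\vt)^2(\lambda_i^2+\dot\lambda_i).
\]
The lemma therefore follows from
\begin{equation}\label{goal}
\Xi_i-5\vt\Pi_i\le1+2\vt,\qquad i=1,2.
\end{equation}

\textit{Step 2.} We bound $\Pi_i$. By Lemma \ref{XY}, $Y\le X$ and $k(1+X+Y)\le2(\mu+kY)$. Together with \eqref{ode}, this gives
\[
kX\le\frac{2X(\mu+kY)}{1+X+Y}=\frac{2s^2}{\ell^2-s^2}\le\frac{2q^2}{1-q^2}.
\]
By \eqref{theta}, $(1-\vt)(1+Y)\le(1-\vt)(1+X)\le1-q$. Since $1+2\mu+2kY<2k(1+Y)$, we conclude that
\begin{equation}\label{Pi}
\Pi_2\le2kX(1-q)\le\frac{4q^2}{1+q}\le2q,\qquad\Pi_1\le(1-q)(1+2kX)\le1+q.
\end{equation}

\textit{Step 3.} We prove \eqref{goal}. For $i=1$,
\[
\frac{\dot\lambda_1}{\lambda_1}=2X(1+kX)+\frac{4kX(1+X)(1+kX)}{1+2kX}=2\lambda_1-2-\frac{2k(2k-1)X^2}{1+2kX}.
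\]
As $\Pi_1\le1+q\le1+\vt$, it follows that
\[
\Xi_1-5\vt\Pi_1\le\Pi_1(3\Pi_1-2-3\vt)\le\Pi_1\le1+\vt.
\]
For $i=2$,
\[
\frac{\dot\lambda_2}{\lambda_2}=2(1+Y)(\mu+kY)+2kY(1+Y)\Big(1-\frac1{1+2\mu+2kY}\Big).
\]
The first term equals $\lambda_2+2\mu+(2\mu+1)Y$. The second is at most $2kY(1+Y)-Y=\lambda_2$. Since $\mu<2$, we get $\dot\lambda_2/\lambda_2\le2\lambda_2+5(1+Y)-1$. Then \eqref{Pi} and $\vt>q$ give
\begin{align*}
\Xi_2-5\vt\Pi_2&\le\Pi_2\big(3\Pi_2+5(1-q)-1-4\vt\big)\le\Pi_2(4-3q)\\
&\le\frac{4q^2(4-3q)}{1+q}\le\frac{16q}{3(1+q)}<1+2q.
\end{align*}
In the last line we used $q(4-3q)\le4/3$ and $6q^2-7q+3>0$. This proves \eqref{goal}.
\end{proof}

To compare different powers we use the parameter $\zeta=s^2/\ell^2$. It increases with $\rho$ and runs over $(0,n^{-2})$ for every $\mu$, and $q=n\sqrt\zeta$. The relation $h(s)=h(\ell)$ reads $1-\ell^2=\zeta^\mu(1-s^2)$, so
\begin{equation}\label{zeta}
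\ell^2=\frac{1-\zeta^\mu}{1-\zeta^{\mu+1}},\qquad1-s^2=\frac{1-\zeta}{1-\zeta^{\mu+1}}.
\end{equation}
The substitution $y=(1-z^2)^{1/\mu}$ in the definition of $K$ gives
\begin{equation}\label{m}
\frac{2m}\gamma=\frac1\gamma\Big(\int_0^1+\int_\gamma^1\Big)\frac{dy}{\sqrt{1-y^\mu}}+n\zeta\int_0^1\frac{dy}{\sqrt{1-(1-\ell^2)y^\mu}}.
\end{equation}
It also gives $m>K(0)=\frac12\int_0^1(1-y^\mu)^{-1/2}dy\ge\pi/4$ for $\mu\le2$.

\begin{lemma}\label{monotone}
For fixed $\zeta$, the ratio $\Theta(\mu,\zeta)=G/((2-\mu)m)$ is strictly increasing in $\mu\in[1,2)$.
\end{lemma}

\begin{proof}
We write
\[
\Theta=(1-q)\cdot s\cdot\frac\gamma m\cdot\frac{1+\mu\vt}{2-\mu}
\]
and denote $\mu$-derivatives by a subscript. The first factor is constant. By \eqref{zeta}, $s$ and $\ell=s/\sqrt\zeta$ increase with $\mu$. The function $H(\mu)=\ln(1-\zeta^{\mu+1})$ is concave, so $\ln\gamma=-(H(\mu)-H(0))/\mu$ increases too. Then \eqref{m} shows that $m/\gamma$ decreases.

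It remains to treat the last factor. Put
\[
V(\mu):=\frac1{1+Y}=k-\frac\mu{\ell^2}=1-(1-\zeta)\frac\mu{\zeta^{-\mu}-1}.
\]
Since $z/(e^z-1)$ is convex, $V$ is concave on $(0,\infty)$. Also $V(0+)=1-(1-\zeta)/\ln(1/\zeta)>0$. Hence, for $\mu\ge1$,
\[
0\le V_\mu\le V/\mu\le V(1)=1-\zeta.
\]
In particular $Y_\mu\ge-(1+Y)$. Further, $\zeta/X=k(1-\zeta)-V\ge1-\zeta$, while $(\zeta/X)_\mu\le1-\zeta$. Thus $X_\mu\ge-X$. By \eqref{theta},
\[
\vt_\mu=\frac{(1-q)(X_\mu+qY_\mu)}{(1+X+qY)^2}\ge-\vt(1-\vt)>-1.
\]
Consequently
\[
(2-\mu)^2\Big(\frac{1+\mu\vt}{2-\mu}\Big)_\mu=1+2\vt+\mu(2-\mu)\vt_\mu>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
\textit{Step 1.} If $\mu\le1$, then $m>K(-s)-K(s)\ge2s\gamma>G$, so $W>0$.

If $\mu=3/2$, we use $K(0)\ge\pi/4$, $K(-s)-K(0)\ge2s/3$, $K(\ell)\ge\zeta\gamma/2\ge s^2\gamma/2$ and $1/\gamma\ge1+2s^2/3$. These give $m/\gamma\ge\pi/4+2s/3+s^2$. Since $q>s$, we also have $G/\gamma<\frac52s(1-s)$. Hence
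\[
W/\gamma>3s^2-\tfrac{13}6s+\tfrac\pi8>0,
\]
because $169/54<\pi$.

\textit{Step 2.} For $1\le\mu<2$ we have $G<3q(1-q)/n$ and $m>\pi/4$, so
\begin{equation}\label{Theta}
0<\Theta<\frac{12\,q(1-q)}{\pi n(2-\mu)}\le\frac3{\pi n(2-\mu)}.
\end{equation}
Thus $\Theta$ extends continuously to $[1,2)\times[0,n^{-2}]$, with value zero at $\zeta=0$ and $\zeta=n^{-2}$. The function $\mu\mapsto\max_\zeta\Theta$ is continuous, and it is strictly increasing by Lemma \ref{monotone}. It is less than $1$ at $\mu=3/2$. It tends to $\infty$ as $\mu\to2$, since $G/m$ has a positive limit for fixed $\zeta$. So there is a unique $\mu_N\in(3/2,2)$ with
\[
\max_\zeta\Theta(\mu_N,\zeta)=1.
\]
We set $p_N=2\mu_N+1$. By \eqref{Theta}, $5-p_N<6/(\pi n)<2/n$.

\textit{Step 3.} Let $1\le\mu<2$. The function $W=(2-\mu)m(1-\Theta)$ is positive near both ends of the branch. By Lemma \ref{unimodal} it has at most one critical point, and such a point is its strict global minimum. If $\mu<\mu_N$, then $W>0$. If $\mu=\mu_N$, then $W\ge0$, with exactly one zero. If $\mu>\mu_N$, the minimum is negative. In that case $W$ has exactly one zero on each side of the minimum, and $\dot W\neq0$ at both.
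\end{proof}

\subsection{Stability and instability}

We have $d'(\omega)=M(\omega)/2>0$, and \eqref{norms} shows that $d$ maps $(0,\infty)$ onto itself. So for $v\ne0$ there is a unique $\Omega(v)>0$ with $d(\Omega(v))=\kappa\|v\|_{p+1}^{p+1}$. The definition of $\Lambda$ gives
\begin{equation}\label{key}
E(v)+\tfrac12\Omega(v)\|v\|_2^2=S_{\Omega(v)}(v)\ge d(\Omega(v)),
\end{equation}
with equality exactly when $v$ is a ground state of frequency $\Omega(v)$.

The Hessian $S_\omega''(\psi_\omega)$ acts on real and imaginary parts through
\[
L_1=-\Delta_\beta+\omega-p|\psi_\omega|^{p-1},\qquad L_2=-\Delta_\beta+\omega-|\psi_\omega|^{p-1}.
\]
The potentials decay, so both operators have essential spectrum $[\omega,\infty)$.

\begin{proposition}\label{spec}
For all $\omega>0$, $L_1$ has exactly one negative eigenvalue, counted with multiplicity, and $\ker L_1=\{0\}$. Moreover $L_2\ge0$, and $\ker L_2$ is spanned by $\psi_\omega$.
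\end{proposition}

\begin{proof}
By \eqref{second}, $L_2\ge0$ and $L_1$ has at most one negative eigenvalue. It has one, since $(L_1\psi_\omega,\psi_\omega)_2<0$. On each edge, the square integrable solutions of either linearized equation form a one-dimensional space. So an element of $\ker L_2$ has the form $(c_j\psi_{\omega,j})_j$, and the $c_j$ coincide because the common value $\psi_{\omega,j}'(0)$ is not zero.

An element of $\ker L_1$ has the form $w=(c_j\Phi_{\tau_j}')_j$, where $\tau_1=-s$ and $\tau_j=\ell$ for $j\ge2$. By \eqref{trace},
\[
\beta w_1'(0)=\sum_jw_j(0)=-\frac{w_1'(0)}{\sqrt\omega}\Big(\frac s{\mu-ks^2}+\frac{n\ell}{k\ell^2-\mu}\Big).
\]
The bracket and $\beta$ are positive, so $w_j'(0)=w_1'(0)=0$. As $\Phi_{\tau_j}''(0)\ne0$, we get $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
\textit{Step 1. Stability.} We use the convexity argument of Shatah \cite{S}. At each frequency $\omega$ where stability is claimed, Proposition \ref{slope} shows that $d$ is strictly convex on a compact neighborhood $I$ of $\omega$. Suppose that stability fails. Then for any small $\varepsilon>0$, continuity of the solutions and the conservation laws provide functions $v_\nu$ at distance exactly $\varepsilon$ from the orbit of $\psi_\omega$, with
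\[
E(v_\nu)\to E(\psi_\omega),\qquad\|v_\nu\|_2^2\to M(\omega).
\]
By Theorem \ref{rep}, the ground states of frequency $\omega$ form $N$ disjoint circles. Choose $\varepsilon$ smaller than the distances between them, and so small that $\Omega(v_\nu)\in I$.

If $\tilde\omega$ is a limit point of $\Omega(v_\nu)$, then \eqref{key} gives $d(\omega)+(\tilde\omega-\omega)d'(\omega)\ge d(\tilde\omega)$. Strict convexity forces $\tilde\omega=\omega$. Hence $\|v_\nu\|_{p+1}\to\|\psi_\omega\|_{p+1}$ and $Q_\omega(v_\nu)\to Q_\omega(\psi_\omega)$. By Theorem \ref{exist}, a subsequence converges to a ground state at distance $\varepsilon$ from the orbit of $\psi_\omega$. This contradicts the choice of $\varepsilon$.

\textit{Step 2. Instability in $(ii)$.} We apply \cite[Corollaries 2 and 3]{O}, which go back to \cite{CP} and \cite{GSS}. In our setting they read as follows. Let $E\in C^3(H^1)$, and let $\omega\mapsto\psi_\omega$ be a $C^2$ curve of nonzero real critical points of $S_\omega$. Assume that for each $\omega$:
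\begin{itemize}
\item[(a)] the Riesz map $H^1\to(H^1)'$ sends $\psi_\omega$ to an element of $H^1$;
\item[(b)] $S_\omega''(\psi_\omega)$ has an eigenfunction $\chi$ with negative eigenvalue, and its quadratic form is positive on the nonzero vectors that are $L^2$-orthogonal to $\chi$ and $i\psi_\omega$;
\item[(c)] this form is weakly lower semicontinuous, is bounded below by $C_1\|\cdot\|_{H^1}^2-C_2\|\cdot\|_2^2$ with $C_1>0$, and has positive lower limit along weakly null sequences of unit vectors.
\end{itemize}
Then the standing wave is orbitally unstable if $d''(\omega)<0$, and also if $d''(\omega)=0$ and $d'''(\omega)\neq0$.

Here $E\in C^3$ because $p>4$. With the norm $Q_1^{1/2}$ on $H^1$, the Riesz map sends $\psi_\omega$ to $(1-\omega)\psi_\omega+|\psi_\omega|^{p-1}\psi_\omega\in H^1$, so (a) holds. Proposition \ref{spec} gives (b). Condition (c) holds because the form differs from $Q_\omega$ by a bounded potential that vanishes at infinity. By Proposition \ref{slope}, $d''<0$ on $(\omega_-,\omega_+)$, and $d''=0\ne d'''$ at $\omega_\pm$.

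\textit{Step 3. Blow up for $p\ge5$.} We follow the virial method used in \cite{GO}. Suppose that $\|v\|_{p+1}>\|\psi_\omega\|_{p+1}$ and $P(v)\le0$. There is $\lambda_0\in(0,1)$ with $\Omega(v^{\lambda_0})=\omega$. Since $\beta>0$ and $\mu\ge2$, the function
\[
S_\omega(v^\lambda)-\frac{\lambda^2}2P(v)=\frac{2\lambda-\lambda^2}{4\beta}\Big|\sum_jv_j(0)\Big|^2+\frac\omega2\|v\|_2^2+\Big(\frac{\mu\lambda^2}2-\lambda^\mu\Big)\frac{\|v\|_{p+1}^{p+1}}{p+1}
\]
is nondecreasing for $\lambda\in(0,1]$. By \eqref{key} its value at $\lambda_0$ is at least $d(\omega)$. Hence
\begin{equation}\label{P}
P(v)\le2\big(S_\omega(v)-d(\omega)\big).
\end{equation}
Take $u_0=(1+\varepsilon)\psi_\omega$ with $\varepsilon>0$. Then $S_\omega(u_0)<d(\omega)$, and $P(u_0)<0$ because $P(\psi_\omega)=0$. By \eqref{key} and conservation of $S_\omega$, the norm $\|u(t)\|_{p+1}$ never equals $\|\psi_\omega\|_{p+1}$, so it stays larger. By \eqref{P} and continuity, $P(u(t))\le2(S_\omega(u_0)-d(\omega))<0$ as long as the solution exists. Now \eqref{virial} forces $T<\infty$.
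\end{proof}

\subsection{Energy minimizers at fixed mass}

We finish with an application based on the duality between action and energy levels, developed in \cite{DST}.

\begin{corollary}\label{mass}
Let $\beta>0$ and $1<p<5$. For every $a>0$ the energy attains its minimum on $\{v\in H^1:\|v\|_2^2=a\}$. If $p\le p_N$, the minimizer is unique up to symmetries. If $p>p_N$, the same holds for all masses but exactly one. At that mass there are two minimizers up to symmetries, with different frequencies.
\end{corollary}

\begin{proof}
Put $f_a(\omega)=d(\omega)-a\omega/2$, so that $f_a'=(M-a)/2$. By \eqref{norms}, $M(0+)=0$ and $M(\infty)=\infty$. Hence $f_a$ attains its minimum on $(0,\infty)$, and $M=a$ at each minimum point. For $\|v\|_2^2=a$, inequality \eqref{key} reads $E(v)\ge f_a(\Omega(v))$. So the energy minimizers are exactly the ground states whose frequency minimizes $f_a$.

By Proposition \ref{slope}, this frequency is unique unless $p>p_N$ and $M(\omega_+)<a<M(\omega_-)$. In that range $f_a$ has exactly two local minimum points, $\omega_1(a)<\omega_-$ and $\omega_2(a)>\omega_+$. The difference
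\[
f_a(\omega_2)-f_a(\omega_1)=\frac12\int_{\omega_1}^{\omega_2}(M-a)\,d\omega
\]
is positive for $a$ near $M(\omega_+)$ and negative for $a$ near $M(\omega_-)$. Its derivative in $a$ is $-(\omega_2-\omega_1)/2<0$, so it vanishes exactly once.
\end{proof}

\begin{remark}\label{rem}
For $N=2$, the existence statement in Corollary \ref{mass} is due to \cite[Theorem 2.3]{ABG}. The arXiv version of that paper also asserts that $M$ is increasing (Lemma 3.2 there) and that the minimizer is unique, for all subcritical powers. In the proof of that lemma, a sign is reversed when the relation $1/\ell-1/s=-\beta\sqrt\omega$ is differentiated, with the result that $s$ appears to increase with $\omega$. By Proposition \ref{slope} and Corollary \ref{mass}, both assertions hold precisely for $p\le p_2$.
\end{remark}

\end{document}
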